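\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Hyperbolic Fisher-KPP fronts from a Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Bouin, Calvez and Nadin which determines the speeds of traveling fronts for the reaction-telegraph equation with concave monostable growth. The slope of the profile, divided by the growth term, solves a Riccati equation. Below the minimal speed this ratio blows up. From the minimal speed on it can be confined to an interval, which produces subsonic and supersonic fronts by the same argument. At the sonic speed the profile is given by a quadrature. We also obtain a short proof of nonlinear stability, valid for all subsonic fronts.
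\end{abstract}

\section{Introduction}

We study traveling fronts of the reaction-telegraph equation
\begin{equation}\label{eq:main}
\e^2\partial_{tt}\rho+\left(1-\e^2F'(\rho)\right)\partial_t\rho-\partial_{xx}\rho=F(\rho)\,,\quad t>0\,,\quad x\in\R\,.
\end{equation}
It describes a population whose members run at velocity $\pm\e^{-1}$, turn at random, and reproduce. The growth term satisfies
\begin{equation}\label{eq:hyp}
F\in\mathcal C^3([0,1])\,,\qquad F(0)=F(1)=0\,,\qquad F''\le-\alpha<0\,.
\end{equation}
In particular $F>0$ on $(0,1)$, $F'(1)<0$, and $r:=F'(0)>0$. We fix any $\mathcal C^3$ extension of $F$ to $\R$, so that values above $1$ make sense.

The model goes back to Dunbar and Othmer \cite{DO}. When the damping $1-\e^2F'$ is positive, Hadeler \cite{Hadeler} obtained subsonic fronts ($s<\e^{-1}$, where $s$ is the speed) by transforming the problem into the parabolic one of \cite{KPP}. Fedotov \cite{Fedotov} computed the propagation speed. Wavefronts of more general telegraph equations are studied in \cite{GK,SPL}. Bouin, Calvez and Nadin \cite{BCN} treated all $\e>0$ and all $s\geq0$. They showed that the minimal speed is
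\[
s^*(\e)=\frac{2\sqrt r}{1+\e^2r}\quad\text{if }\e^2r<1\,,\qquad\qquad s^*(\e)=\e^{-1}\quad\text{if }\e^2r\ge1\,.
\]
Our purpose is to give a simpler proof of their main result, which consists of the next two statements.

\begin{thm}[Parabolic regime]\label{thm:par}
Let $\e^2r<1$.
\begin{description}
\item[(a)] No traveling front, smooth or weak, has a speed in $[0,s^*(\e))$.
\item[(b)] Every $s\in[s^*(\e),\e^{-1})$ is the speed of a smooth front.
\item[(c)] There is a front of speed $\e^{-1}$, and it can be taken smooth.
\item[(d)] Every $s>\e^{-1}$ is the speed of a smooth front.
\end{description}
\end{thm}

\begin{thm}[Hyperbolic regime]\label{thm:hyp}
Let $\e^2r\ge1$.
\begin{description}
\item[(a)] No traveling front, smooth or weak, has a speed in $[0,\e^{-1})$.
\item[(b)] There is a weak front of speed $\e^{-1}$. If $\e^2r=1$ it is continuous but not $\mathcal C^1$. If $\e^2r>1$ every front of this speed is discontinuous.
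\item[(c)] Every $s>\e^{-1}$ is the speed of a smooth front.
\end{description}
\end{thm}

The smoothness in Theorem \ref{thm:par}.(c) and the word ``every'' in Theorem \ref{thm:hyp}.(b) go slightly beyond the statements of \cite{BCN}.

The proof in \cite{BCN} has five parts. It uses Harnack and Schauder estimates for nonexistence, a monotone iteration on bounded intervals for subsonic fronts, a weak limit and a first-order equation for the two sonic cases, and a phase-plane analysis for supersonic fronts. The classical shorter route to existence is to trap the separatrix of a saddle point in a region of the plane $(\nu,\nu')$, where $\nu$ is the profile \cite{KPP,HR}. The arguments closest to ours take the region between $\nu'=0$ and $\nu'=-bF(\nu)$. This is done in \cite{BCN} for $s>\e^{-1}$, and by Koll\'ar and Novak \cite{KN} for parabolic equations; see also \cite{LMPS} for the bistable telegraph equation. That route requires a local study of the equilibria, which exchange their roles at $s=\e^{-1}$, and it leaves nonexistence to another argument.

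We keep this barrier, but we take $y=-\nu'/F(\nu)$ as the unknown. The region becomes a rectangle, and $y$ solves a Riccati equation. Existence and nonexistence are then both decided by the sign of one quadratic polynomial. We need no elliptic estimate, invariant manifold, Poincar\'e-Bendixson theorem or result on the parabolic equation. The only tool is the Cauchy-Lipschitz theorem, with continuous dependence on the data. Two further ideas are borrowed. We find a complete orbit by intersecting the forward images of a compact set, as one does to construct an attractor \cite{Hale}. At the sonic speed we use the construction given in \cite{BCN} for $\e^2r\geq1$, and observe that it works for every $\e$.

It is also proved in \cite{BCN} that the front of minimal speed is nonlinearly stable in the parabolic regime. Theorem \ref{thm:stab} below recovers this result and extends it to all subsonic speeds.

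\bigskip

Fronts are understood as in \cite{BCN}. Throughout we write
\[
a=1-\e^2s^2\,,\qquad G(\xi)=\xi-\e^2F(\xi)\,.
\]

\begin{defi}
A weak traveling front of speed $s$ is a function $\rho(t,x)=\nu(x-st)$, where $\nu\in L^\infty(\R)$, $\nu\ge0$, $\nu(-\infty)=1$, $\nu(+\infty)=0$, and
\begin{equation}\label{eq:tw}
a\nu''+s\left(G(\nu)\right)'+F(\nu)=0\quad\text{in }\mathcal D'(\R)\,.
\end{equation}
The front is smooth if moreover $\nu\in\mathcal C^2(\R)$.
\end{defi}

Section \ref{sec:tw} contains the whole proof of Theorems \ref{thm:par} and \ref{thm:hyp}. Section \ref{sec:stab} deals with stability.

\section{Traveling fronts: Proof of Theorems \ref{thm:par} and \ref{thm:hyp}}\label{sec:tw}

\subsection{The Riccati equation}

Set
\[
P(k,y)=1-sy+ky\left(\e^2s+ay\right).
\]
If $\nu'=-yF(\nu)$, then $\nu''=\left(F'(\nu)y^2-y'\right)F(\nu)$, and so
\[
a\nu''+s\left(G(\nu)\right)'+F(\nu)=F(\nu)\left(P(F'(\nu),y)-ay'\right).
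\]
Hence, wherever $0<\nu<1$, equation \eqref{eq:tw} for a $\mathcal C^2$ profile is equivalent to
\begin{equation}\label{eq:ric}
\nu'=-yF(\nu)\,,\qquad ay'=P(F'(\nu),y)\,.
\end{equation}

\begin{lem}\label{lem:P}
\begin{description}
\item[(i)] If $0\le s<s^*(\e)$, then $a>0$ and $P(r,y)>0$ for all $y\ge0$.
\item[(ii)] If $s\ge s^*(\e)$ and $s\neq\e^{-1}$, there is $b>0$ such that $P(k,b)<0$ for all $k<r$.
\end{description}
\end{lem}

\begin{proof}
The polynomial
\[
P(r,y)=ar\,y^2-s(1-\e^2r)\,y+1
\]
has discriminant $s^2(1+\e^2r)^2-4r$. Note also that $s^*(\e)\le\e^{-1}$.

In case (i) we thus have $a>0$. If $\e^2r<1$ the discriminant is negative, and if $\e^2r\ge1$ no coefficient is negative. The claim follows.

In case (ii), suppose first that $s<\e^{-1}$. Then $\e^2r<1$, $a>0$, and the roots of $P(r,\cdot)$ are real and positive. Take for $b$ the smaller one, and note that $P(k,b)$ is strictly increasing in $k$. If $s>\e^{-1}$, take $b=-\e^2s/a$. Then $P(k,b)=1-sb=1/a<0$ for every $k$.
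\end{proof}

\subsection{Proof of Theorems \ref{thm:par}.(a) and \ref{thm:hyp}.(a): Blow-up for $s<s^*(\e)$}

\begin{prop}
There is no weak front of speed $s\in[0,s^*(\e))$.
\end{prop}

\begin{proof}
Let $\nu$ be one. By \eqref{eq:tw} the distribution $a\nu'+sG(\nu)$ is a Lipschitz function. Since $a>0$, we find in turn that $\nu'$ is locally bounded, $\nu$ is continuous, $\nu\in\mathcal C^1$, and $\nu\in\mathcal C^2$. At a zero of $\nu\geq0$ we would have $\nu'=0$, hence $\nu\equiv0$ by uniqueness. So $0<\nu<1$ on a half-line $[z_1,+\infty)$, and there $y=-\nu'/F(\nu)$ solves \eqref{eq:ric}.

By Lemma \ref{lem:P}.(i) and since $ar>0$, there is $c>0$ with $P(r,Y)\ge2c(1+Y^2)$ for all $Y\ge0$. As $F'(\nu(z))\to r$, we may increase $z_1$ so that
\[
P(F'(\nu(z)),Y)\ge c(1+Y^2)\quad\text{for all }z\ge z_1\,,\ Y\ge0\,.
\]
We may also require $y(z_1)>0$, because $\nu$ is positive and tends to $0$. Then $y$ stays positive, and $(\arctan y)'\ge c/a$ on all of $[z_1,+\infty)$. This is impossible.
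\end{proof}

\subsection{Proof of Theorems \ref{thm:par}.(b),(d) and \ref{thm:hyp}.(c): Subsonic and supersonic fronts}

\begin{prop}\label{prop:ex}
Let $s\ge s^*(\e)$, $s\ne\e^{-1}$, and let $b$ be as in Lemma \ref{lem:P}. There is a smooth front of speed $s$ such that $\nu(0)=1/2$, $0<\nu<1$ and, for some $\delta>0$,
\begin{equation}\label{eq:slope}
\delta F(\nu)\le-\nu'\le bF(\nu)\,.
\end{equation}
\end{prop}

\begin{proof}
Since $P(k,0)=1$, we can choose $\delta\in(0,b)$ with $P(F'(\xi),\delta)>0$ for all $\xi\in[0,1]$. Let $K=[0,1]\times[\delta,b]$. Let $\Phi_\tau$ be the flow of the planar system \eqref{eq:ric}, run forward in $z$ if $a>0$ and backward if $a<0$. In both cases
\[
|a|\,\frac{dy}{d\tau}=P(F'(\nu),y)\,.
\]
The lines $\{\nu=0\}$ and $\{\nu=1\}$ are invariant. On the other two sides of $K$ the field points strictly inward, except possibly at the corner $(0,b)$, which is then a rest point. Hence $\Phi_\tau(K)\subset K$ for all $\tau\ge0$.

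The set $\Phi_\tau(K)$ is connected and meets both invariant lines, so it meets $\{\nu=1/2\}$. The nonempty compact sets $\Phi_\tau(K)\cap\{\nu=1/2\}$ decrease with $\tau$, so they have a common point. The solution $(\nu,y)$ of \eqref{eq:ric} which passes through this point at $z=0$ stays in $K$ for all $z\in\R$.

Its first component is $\mathcal C^2$, takes values in $(0,1)$, and satisfies \eqref{eq:tw} and \eqref{eq:slope}. By \eqref{eq:slope}, $\nu$ decreases and its limits at $\pm\infty$ are zeros of $F$. Thus $\nu(-\infty)=1$ and $\nu(+\infty)=0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:par}.(c) and \ref{thm:hyp}.(b): Fronts of speed $s=\e^{-1}$}

Now $a=0$, and \eqref{eq:tw} reads
\begin{equation}\label{eq:sonic}
\left(G(\nu)\right)'=-\e F(\nu)\,.
\end{equation}
The function $G$ is strictly convex on $[0,1]$, with $G(0)=0$, $G(1)=1$ and $G'(0)=1-\e^2r$. Let $\theta$ be its largest zero in $[0,1]$. Then $G'>0$ on $(\theta,1]$, and $\theta>0$ exactly when $\e^2r>1$. Fix $\xi_0\in(\theta,1)$ and put
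\[
Z(\xi)=\int_\xi^{\xi_0}\frac{G'(\zeta)}{\e F(\zeta)}\,d\zeta\,,\qquad\theta<\xi<1\,.
\]
The integral diverges at $1$. So $Z$ is a decreasing $\mathcal C^2$ diffeomorphism from $(\theta,1)$ onto $(-\infty,z_*)$, for some $z_*\le+\infty$. Define $\nu=Z^{-1}$ on $(-\infty,z_*)$, and $\nu=0$ on $[z_*,+\infty)$ if $z_*$ is finite.

Equation \eqref{eq:sonic} holds on each side of $z_*$. Moreover $G(\nu)$ has no jump at $z_*$, because $G(\theta)=G(0)$. So \eqref{eq:sonic} holds in $\mathcal D'(\R)$. The behavior of the integrand at $\theta$ gives the rest.
\begin{itemize}
\item If $\e^2r<1$, then $\theta=0$ and the integral diverges at $0$. Hence $z_*=+\infty$, and $\nu$ is a smooth front.
\item If $\e^2r=1$, then $\theta=0$ and the integrand tends to $G''(0)/(\e r)\in(0,+\infty)$. Hence $z_*$ is finite, and $\nu$ is a continuous front with a corner at $z_*$.
\item If $\e^2r>1$, then $\theta>0$ and the integrand is bounded near $\theta$. Hence $z_*$ is finite, and $\nu$ is a weak front which jumps from $\theta$ to $0$.
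\end{itemize}
In the last case, suppose that some front $\nu$ of speed $\e^{-1}$ is continuous. To the right of the last point where $\nu=\theta/2$, the function $G(\nu)$ is nonincreasing by \eqref{eq:sonic}. But it starts from $G(\theta/2)<0$ and tends to $0$, a contradiction.

Theorems \ref{thm:par} and \ref{thm:hyp} are proved. \qed

\section{Nonlinear stability of subsonic fronts}\label{sec:stab}

Let $\e^2r<1$ and $s\in[s^*(\e),\e^{-1})$. Let $\nu$ be the front of Proposition \ref{prop:ex}, and set $\lambda=rb$. The relation $P(r,b)=0$ says that $\lambda$ solves the characteristic equation
\begin{equation}\label{eq:char}
a\lambda^2-s(1-\e^2r)\lambda+r=0\,.
\end{equation}
From \eqref{eq:slope} and $F(\nu)\le r\nu$ we get
\begin{equation}\label{eq:low}
|\nu'|\le\lambda\nu\,,\qquad\nu(z)\ge\tfrac12\min\left(1,e^{-\lambda z}\right),\qquad\nu'(-\infty)=0\,.
\end{equation}
For a solution $\rho$ of \eqref{eq:main} we put $u(t,z)=\rho(t,z+st)-\nu(z)$, $w=e^{\lambda z}u$, and
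\[
X(t)=\|u\|_{H^1}^2+\|w\|_{H^1}^2+\|u_t\|_2^2+\|w_t\|_2^2\,.
\]
Subscripts $t,z$ denote derivatives. Constants depend only on $F$, $\e$ and $s$.

\begin{thm}\label{thm:stab}
There are $c_0,C_0>0$ with the following property. If $(u,u_t)|_{t=0}\in H^1\times L^2$ has compact support and $X(0)\le c_0$, then the solution is global and
\begin{equation}\label{eq:stab}
\sup_{t\ge0}X(t)+\int_0^\infty\left(\|u\|_{H^1}^2+\|w_z\|_2^2+\int_\R\nu w^2\,dz\right)dt\le C_0X(0)\,.
\end{equation}
\end{thm}

\begin{rmq}
For $s=s^*(\e)$ this contains the stability theorem of \cite[Section 5]{BCN}.
\begin{enumerate}
\item The front is the same. Indeed $(\nu,\nu')=(1,0)$ is a saddle of \eqref{eq:tw} when $a>0$, so a front with values in $[0,1]$ is unique up to translation.
\item The statement in \cite{BCN} displays only $u(0)$, and uses one symbol for the initial and the later bound. Smallness of $u_t(0)$ is necessary, and it enters the proof there through the initial energy. We have made both points explicit.
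\item The weighted unknown in \cite{BCN} is $\tilde w=e^\phi u$, where $\phi'=\lambda G'(\nu)/G'(0)$. We have $0\le\phi'-\lambda\le C\nu$, and $\nu$ is integrable at $+\infty$ by \eqref{eq:slope}. Hence, for any fixed $z_0$, the function $\phi-\lambda z$ is bounded for $z>z_0$, and both weights are bounded for $z<z_0$. Replacing $w$ by $\tilde w$ in $X$ thus gives an equivalent quantity. By \eqref{eq:low} we also have
\[
\|u_z\|_2^2+\int_{z<z_0}u^2+\|\tilde w_z\|_2^2+\int_{z>z_0}e^{-\phi}\tilde w^2\le C\left(\|u\|_{H^1}^2+\|w_z\|_2^2+\int_\R\nu w^2\right).
\]
By \eqref{eq:stab} the left-hand side is bounded and integrable in time. It therefore lies in $L^2(0,+\infty)$, as asserted in \cite{BCN}.
\end{enumerate}
\end{rmq}

As in \cite{GR,BCN}, we combine weighted and unweighted energies. We use the plain exponential weight of Sattinger \cite{Sattinger}, and one cross term of Shizuta-Kawashima type \cite{SK}. The main saving is that concavity gives the whole nonlinear term a sign once $|u|\le\nu/2$, so that there are no cubic remainders to estimate. A lower bound of this kind is used in \cite{CHS,BCN2} for kinetic models, where it comes from a comparison principle. Here it follows from \eqref{eq:low}.

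\begin{proof}[Proof of Theorem \ref{thm:stab}]
We use the standard local theory of the one-dimensional semilinear wave equation, obtained by Picard iteration in d'Alembert's formula. There is a unique maximal solution with $(u,u_t)$ continuous in time with values in $H^1\times L^2$. It keeps a compact support, and it persists as long as this norm stays bounded. The energy identities below are justified by mollifying in $z$.

\paragraph{1- The first-order system.}
Let $D=\partial_t-s\partial_z$ and $N=F(\nu+u)-F(\nu)$. Equation \eqref{eq:main} gives $(\e^2D+1)(Du-N)=u_{zz}$. With $v=\e\int_z^\infty(Du-N)$ this becomes
\begin{equation}\label{eq:uv}
Du+\e^{-1}v_z=N\,,\qquad Dv+\e^{-1}u_z=-\e^{-2}v\,.
\end{equation}
The function $v$ is constant near $-\infty$ and zero near $+\infty$, so $m=e^{\lambda z}v\in H^1$. Put $\mu=s\lambda+\e^{-2}$ and $\kappa=\lambda/(\e\mu)$. Equation \eqref{eq:char} is equivalent to $s\lambda-r=\mu\kappa^2$, which shows that $\kappa<1$. With
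\[
n=m-\kappa w\,,\qquad R=e^{\lambda z}(ru-N)\,,
\]
multiplying \eqref{eq:uv} by $e^{\lambda z}$ yields
\begin{equation}\label{eq:wm}
Dw+\e^{-1}m_z=\kappa\mu n-R\,,\qquad Dm+\e^{-1}w_z=-\mu n\,.
\end{equation}

\paragraph{2- Sign of the nonlinear term.}
Let $\beta=-F'(1)/2>0$. Fix $\sigma\in(0,1/2]$ such that $F''\le-\alpha/2$ on $[0,1+\sigma]$ and $F'\le-\beta$ on $[1-2\sigma,1+\sigma]$. Sobolev's inequality gives $|u|\le CX^{1/2}\min(1,e^{-\lambda z})$. By \eqref{eq:low}, there is thus $c_1>0$ such that $X\le c_1$ implies $|u|\le\sigma\nu$. We work on a time interval where $X\le c_1$.

For every $\xi$ between $\nu$ and $\nu+u$ we then have $c\nu\le r-F'(\xi)\le C\nu$. By the mean value theorem $R=(r-F'(\xi))w$ for such a $\xi$. Moreover
\[
R_z=\lambda R+\left(r-F'(\nu+u)\right)(w_z-\lambda w)-e^{\lambda z}\left(F'(\nu+u)-F'(\nu)\right)\nu'\,,
\]
and the last term is $O(\nu|w|)$ by \eqref{eq:low}. Therefore
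\begin{equation}\label{eq:R}
|R|\le C\nu|w|\,,\qquad Rw\ge c\nu w^2\,,\qquad R_zw_z\ge c\nu w_z^2-C\nu w^2\,.
\end{equation}

\paragraph{3- Energy estimates.}
All integrals are over $\R$. Define
\begin{gather*}
E_1=\frac12\int(w^2+m^2)\,,\quad E_2=\frac12\int(w_z^2+m_z^2)\,,\quad E_3=\int mw_z\,,\quad E_4=\frac12\int(u_z^2+v_z^2+\beta u^2)\,,\\
Q_1=\int(n^2+\nu w^2)\,,\qquad Q_2=\int(n_z^2+\nu w_z^2)\,.
\end{gather*}
From \eqref{eq:wm} and \eqref{eq:R} we obtain
\begin{align*}
E_1'&=-\int(\mu n^2+Rw)\le-cQ_1\,,\\
E_2'&=-\int(\mu n_z^2+R_zw_z)\le-cQ_2+CQ_1\,,\\
E_3'&=\int\left(\e^{-1}(m_z^2-w_z^2)-\mu n(w_z+\kappa m_z)+Rm_z\right)\le-c\|w_z\|_2^2+C(Q_1+Q_2)\,.
\end{align*}
The last inequality uses $m_z=\kappa w_z+n_z$, $\kappa<1$ and Young's inequality. From \eqref{eq:uv} we obtain
\[
E_4'=\int\left(N_zu_z+\beta Nu-\e^{-2}v_z^2-\beta\e^{-1}uv_z\right)\le\int\left(N_zu_z+\beta Nu+\frac{\beta^2}4u^2\right).
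\]
Where $\nu\ge1-\sigma$ we have $Nu\le-\beta u^2$ and $N_zu_z\le-\beta u_z^2+C|\nu'|\,|uu_z|$. Since $\nu'(-\infty)=0$, the last integrand is at most $-c(u^2+u_z^2)$ on a fixed half-line $z\le z_1$. For $z>z_1$ it is at most $C(u^2+u_z^2)$, and there $u^2+u_z^2\le C\nu(w^2+w_z^2)$ by \eqref{eq:low}. Hence
\[
E_4'\le-c\|u\|_{H^1}^2+C(Q_1+Q_2)\,.
\]

\paragraph{4- Conclusion.}
Let $E=E_1+\eta E_2+\eta^2(E_3+E_4)$. For a small fixed $\eta>0$, the four estimates add up to
\[
E'\le-c\left(\|u\|_{H^1}^2+\|w_z\|_2^2+Q_1\right),
\]
and $E$ is comparable to $\|w\|_{H^1}^2+\|m\|_{H^1}^2+\|u\|_{H^1}^2+\|v_z\|_2^2$. This quantity is in turn comparable to $X$, because
\[
v_z=\e(N-u_t+su_z)\,,\qquad|N|\le C|u|\,,\qquad\|e^{\lambda z}v_z\|_2^2=\|m_z\|_2^2+\lambda^2\|m\|_2^2\,.
\]
So \eqref{eq:stab} holds, with some $C_0\ge1$, on every interval $[0,T]$ where $X\le c_1$. Take $c_0=c_1/(2C_0)$. Then $X\le c_1/2$ on such an interval, and by continuity $X$ never reaches $c_1$. The solution is global and satisfies \eqref{eq:stab}.
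\end{proof}

\end{document}
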